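\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\bL}{\mathbf L}
\newcommand{\bA}{\mathbf A}
\newcommand{\bM}{\mathbf M}
\newcommand{\bF}{\mathbf F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\FOl}{\mathrm{FO}^{\mathrm{local}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\tp}{tp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Inverse Theorems for Structural Limits]{Inverse Theorems for Structural Limits:\\ Bounded Clique-width and Planar Graphs}
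\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ne\v set\v ril and Ossona de Mendez characterized the first-order limits of colored trees of bounded height by a finitary mass transport principle. We prove that this principle, for definable relations and together with the finite model property, characterizes the limits of finite structures among all modelings of bounded linear clique-width. We then introduce a stronger principle, based on the algebraic boundary of a finite set. With the appropriate finite model property, it characterizes the modelings that are first-order limits of any CMSO-definable class of bounded clique-width, and those that are local limits of planar graphs, with no bound on degrees. For a minor-closed class, these three criteria are valid exactly when the class excludes a forest, a planar graph, and an apex graph, respectively.
\end{abstract}
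\maketitle

\section{Introduction}

A theory of limits has two halves. One has to represent every convergent sequence by a limit object, and one has to recognize the objects that arise in this way. The second task is the \emph{inverse problem}.

We study it in the framework of Ne\v set\v ril and Ossona de Mendez \cite{NO}. A \emph{modeling} is a structure $\bL$ on a standard Borel space, with a probability measure $\nu$, in which all definable sets of tuples are Borel. The \emph{Stone pairing} $\langle\psi,\bL\rangle$ is the probability that independent random elements satisfy the first-order formula $\psi$. Finite structures carry the uniform measure. We call $\bL$ an \emph{$\FO$-limit of} a class $\cC$ of finite structures if there are $\bA_n\in\cC$ with $\langle\psi,\bA_n\rangle\to\langle\psi,\bL\rangle$ for all $\psi$. For an \emph{$\FOl$-limit} this is required only of \emph{local} formulas, whose truth depends on a bounded neighborhood of the free variables in the Gaifman graph.

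The main theorem of \cite{NO} settles both halves for colored rooted trees of bounded height, where the limits are described by a Finitary Mass Transport Principle. The inverse theorem deduced there for bounded tree-depth assumes that the modeling is interpreted in a tree modeling. Removing this assumption is left open in \cite[\S5.1.2]{NO}.

Existence of modeling limits has since been proved for forests \cite{NOtrees}, bounded path-width \cite{Gaj}, bounded tree-width \cite{GKM}, and all monadically stable classes \cite{BNO}. Less is known about the inverse problem. The closest earlier result is the inverse theorem for mappings \cite{NOmap}, from which we take the plan of enlarging a finite model of part of the theory. For bounded degrees, mass transport alone is not sufficient, as the Aldous--Lyons conjecture is false \cite{BCLV}, while the hyperfinite case is well understood \cite{Elek,Schramm}.

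Here we solve the inverse problem for classes that may be dense or ordered, and, for local convergence, for classes that contain all grids.

\subsection{Main Definitions and Results}

Signatures are finite and consist of unary and binary relation symbols. Definable sets may use parameters. A \emph{definable function} is a real function $f$ with finitely many values and definable fibers. For finite $Y$ we write $f(Y)=\sum_{x\in Y}f(x)$.

\begin{definition}[Width]
Two elements of a set $D\subseteq A$ are \emph{$D$-equivalent} if they have the same binary relations, in both directions, with every element outside $D$. The \emph{index} of $D$ is the number of classes.

A finite structure has \emph{width} at most $k$ if its elements are the leaves of a rooted binary tree in which the leaves below each node form a set of index at most $k$. It has \emph{linear width} at most $k$ if it has a linear order whose initial segments have index at most $k$. An infinite structure has (linear) width at most $k$ if all its finite substructures do.
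\end{definition}

Bounded width and bounded linear width are equivalent to bounded clique-width and bounded linear clique-width. They follow, respectively, from bounded tree-width and bounded path-width of the Gaifman graph (see \cite{CE,Rao}).

\begin{definition}[FMTP]
A modeling satisfies the \emph{Finitary Mass Transport Principle} if the following holds for all definable $A,B\subseteq L$ and $\beta\subseteq A\times B$. If every element of $A$ lies in at least $a$ pairs of $\beta$ as first entry, and every element of $B$ lies in at most $b$ pairs as second entry, then $a\,\nu(A)\le b\,\nu(B)$.
\end{definition}

This is the principle of \cite{NO}, taken for all relations definable with parameters. To strengthen it, call a formula $\phi(x;\bar y)$, with $\bar y$ non-empty and possibly with parameters, \emph{algebraic with bound $b$} if it has at most $b$ solutions $x$ for every $\bar y$. The \emph{$\phi$-boundary} of a set $Y$ is
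\[
\partial_\phi Y=\{x\in Y:\ \phi(x;\bar y)\text{ holds for some }\bar y\text{ with all entries outside }Y\}.
\]

\begin{definition}[BMTP]
A modeling satisfies the \emph{Boundary Mass Transport Principle} if, for every algebraic $\phi$ and every definable function $f$,
\[
f(Y)\le|\partial_\phi Y|\ \text{ for all finite }Y\subseteq L\qquad\Longrightarrow\qquad\int f\dd\nu\le0.
\]
\end{definition}

Taking $\phi=\beta$ and $f=1_A-\frac ba1_B$ shows that the BMTP implies the FMTP. For bounded degrees, inequalities of this shape occur in the study of amenability by Block and Weinberger \cite{BW} and Kaimanovich \cite{Kai}.

A class of finite structures is \emph{definable} if it is defined by a sentence of counting monadic second-order logic (CMSO). A structure has the \emph{finite model property in $\cC$} if each of its first-order sentences has a model in $\cC$.

\begin{theorem}\label{thm:width}
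Let $\cC$ be a definable class of bounded width. An infinite modeling $\bL$ is an $\FO$-limit of $\cC$ if and only if it has the finite model property in $\cC$ and satisfies the BMTP.

The two conditions are sufficient for every definable class $\cC$, provided that $\bL$ has bounded width.
\end{theorem}

For linear width the FMTP is enough, and $\cC$ may be the class of all finite structures.

\begin{theorem}\label{thm:linear}
Let $\cC$ be any definable class. An infinite modeling of bounded linear width is an $\FO$-limit of $\cC$ if and only if it has the finite model property in $\cC$ and satisfies the FMTP.
\end{theorem}

\begin{corollary}\label{cor:depth}
Let $\bL$ be an infinite colored graph modeling whose finite induced subgraphs have tree-depth at most $h$. Then $\bL$ is an $\FO$-limit of finite colored graphs of tree-depth at most $h$ if and only if it satisfies the FMTP. The same holds for SC-depth.
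\end{corollary}

The next result goes beyond bounded width. An \emph{apex graph} is a graph that becomes planar when one vertex is deleted. A structure has the \emph{local finite model property in $\cC$} if every parameter-free local formula satisfiable in it is satisfiable in a member of $\cC$.

\begin{theorem}\label{thm:planar}
Let $\cC$ be a hereditary definable class whose Gaifman graphs exclude a fixed apex graph as a minor, for instance the planar graphs. An atomless modeling is an $\FOl$-limit of $\cC$ if and only if, after deleting a null Borel union of connected components, it has the local finite model property in $\cC$ and satisfies the BMTP.
\end{theorem}

Among minor-closed classes, each of the three theorems covers the whole range in which its criterion is valid.

\begin{theorem}\label{thm:sharp}
Let $\cK$ be a minor-closed class, and let $\cC$ denote the class of finite structures with Gaifman graph in $\cK$. Consider the following implications, for all signatures and all infinite modelings.
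\begin{enumerate}
\item The finite model property in $\cC$ and the FMTP imply being an $\FO$-limit of $\cC$.
\item The finite model property in $\cC$ and the BMTP imply being an $\FO$-limit of $\cC$.
\item The local finite model property in $\cC$ and the BMTP imply being an $\FOl$-limit of $\cC$.
\end{enumerate}
They hold if and only if $\cK$ excludes, respectively, a forest, a planar graph, and an apex graph.
\end{theorem}

The proof also gives a planar graphing with the finite model property that is not an $\FO$-limit of any finite structures. For colored directed graphs, this answers a question of \cite[\S5.1.2]{NO} negatively.

\section{General Theory}

We use compactness, Gaifman's locality theorem \cite{Gaifman}, and three further classical facts.

\emph{Neumann's lemma} \cite{Hodges}. If no entry of a finite tuple is algebraic over a set $H$, then in some elementary extension its type over $H$ has infinitely many pairwise disjoint realizations. We call them \emph{copies over $H$}.

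\emph{The Feferman--Vaught theorem} \cite{CE}. In first-order logic and in CMSO, the rank $q$ theories of finitely many structures with distinguished elements determine the rank $q$ theory of their disjoint union, and of any structure obtained from it by fixed quantifier-free definitions.

\emph{The VC theorem} \cite{Dudley}. For all $d$ and $\eps>0$, the following holds when $N$ is large. For any probability measure and any Borel-parametrized family of sets of VC-dimension at most $d$, with probability at least $1-\eps$ the empirical measure of $N$ independent points is within $\eps$ of the true measure on every set of the family.

Finitely many parameters can always be named by unary predicates, and this changes no index. A disjunction of algebraic formulas with disjoint tuples $\bar y$ is algebraic, and on proper subsets its boundary is the union of their boundaries.

\subsection{Sets of Bounded Index}

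Let $\rho=4^s$, where $s$ is the number of binary symbols. The complement of a set of index $k$ has index at most $\rho^k$. The index of an intersection is at most the product of the indices.

\begin{lemma}\label{lem:classes}
For every formula $\psi$ and every $k$ there is $c=c(\psi,k)$ with the following property, in every structure and for all values of the parameters. Let $D$ have index at most $k$, and split the free variables of $\psi$ into $\bar u$ and $\bar v$. Then the tuples $\bar u$ from $D$ fall into at most $c$ classes so that, for $\bar v$ outside $D$, the truth of $\psi$ depends only on $\bar v$ and the class of $\bar u$.

In particular, $|\partial_\phi D|\le b\,c(\phi,k)$ if $\phi$ is algebraic with bound $b$.
\end{lemma}
\begin{proof}
Label the elements of $D$ by their $D$-classes, and the other elements by their relations to these classes. The structure is quantifier-free definable in the disjoint union of the two labeled parts, so Feferman--Vaught applies. If a class meets $\partial_\phi D$, all its members satisfy $\phi(x;\bar y)$ for one $\bar y$, so it has at most $b$ members.
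\end{proof}

For a given width bound $k$, put $k_1=k\rho^k$, $k_2=\rho k_1$ and $k_3=k_1k_2$.

\begin{lemma}\label{lem:partition}
Let $\bA$ have width at most $k$, and let $Y\subseteq A$ be finite.
\begin{enumerate}
\item For each $K\ge2$, there is a partition of $A$ into at most $6|Y|/K+1$ sets of index at most $k_1$, each containing fewer than $K$ elements of $Y$.
\item There is a partition of $A\setminus Y$ into finitely many sets of index at most $k_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) we use a standard way of splitting a tree. By compactness assume that $A$ is finite, and assume $|Y|\ge K$. Let $A_v$ be the set of leaves below a node $v$, and call $\lfloor|Y\cap A_v|/K\rfloor$ the level of $v$. A level is at least the sum of the levels of the two children. So the nodes of positive level split into maximal descending paths of constant level, and by induction the subtree of a node of level $\ell\ge1$ contains at most $2\ell-1$ of these paths. For a path from $u$ down to $v$, take the set $A_u\setminus A_v$ and the sets $A_w$ for the children $w$ of $v$ of level $0$. These sets form the partition.

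For (2), take $K=2$ and remove from each part its element of $Y$, if any.
\end{proof}

The following is due to Grohe and Tur\'an \cite{GT}. We include a proof that covers infinite structures.

\begin{lemma}\label{lem:vc}
For every formula $\psi(x;\bar z)$, the sets $\psi(\,\cdot\,;\bar z)$ have bounded VC-dimension in structures of width at most $k$.
\end{lemma}
\begin{proof}
Let $Y$ be a finite shattered set, $m=|\bar z|$ and $c=c(\psi,k_1)$. Apply Lemma~\ref{lem:partition} with $K=12c$. A part with more than $c$ elements of $Y$ contains two of them that no $\bar z$ outside the part separates. As $Y$ is shattered, there are at most $m$ such parts. Hence $|Y|\le12cm+|Y|/2+c$.
\end{proof}

\subsection{Passing Inequalities to the Limit}

\begin{lemma}\label{lem:transfer}
Let $\bL$ have bounded width and be the $\FO$-limit of finite structures $\bA_n$. Let $f(x;\bar c)$ be a definable function, and let $\bL\models\theta(\bar c)$. Suppose that, for large $n$, the mean of $f(\,\cdot\,;\bar z)$ on $\bA_n$ is at most $\delta$ whenever $\bA_n\models\theta(\bar z)$. Then $\int f(x;\bar c)\dd\nu\le\delta$.
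\end{lemma}
\begin{proof}
Suppose that the integral exceeds $\delta+2\eps$. The condition
\[
\chi_N(x_1,\dots,x_N):\qquad\exists\bar z\ \Bigl(\theta(\bar z)\wedge\frac1N\sum_{j}f(x_j;\bar z)>\delta+\eps\Bigr)
\]
is first-order. By the law of large numbers, $\langle\chi_N,\bL\rangle\to1$. The bounds of Lemma~\ref{lem:vc} for the formulas defining $f$ are sentences true in $\bL$, so they hold in $\bA_n$ for large $n$. By the VC theorem, $\langle\chi_N,\bA_n\rangle\le1/2$ for all large $N$ and $n$, a contradiction.
\end{proof}

\subsection{Approximating the Measure by Finite Sets}

Let $0<\eps<1$. A family $\cD$ of non-empty finite subsets of $L$ is \emph{$\eps$-rich} if, for every finite $Z$ and every definable $f$ with $|f|\le2$ and $\int f\dd\nu\ge\eps$, some $D\in\cD$ disjoint from $Z$ has $f(D)>0$. Let $u_D$ be the uniform measure on $D$. The next proof is a finite version of the construction of a Morley sequence.

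\begin{lemma}\label{lem:select}
Suppose that every formula has finite VC-dimension in $\bL$ and that $\cD$ is $\eps$-rich. Let $\Psi$ be a finite set of formulas in $p\ge1$ variables. For every large $N$ there are pairwise disjoint $D_1,\dots,D_N\in\cD$ such that $\pi=\frac1N\sum_iu_{D_i}$ satisfies
\[
|\pi^p(\psi)-\langle\psi,\bL\rangle|\le4p\eps\qquad(\psi\in\Psi).
\]
\end{lemma}
\begin{proof}
Let $Z$ be finite and let $\bar g$ be a finite tuple of definable functions with values in $[0,1]$. We claim that some finite convex combination of measures $u_D$, with $D\in\cD$ disjoint from $Z$, integrates each entry of $\bar g$ to within $\eps$ of its $\nu$-integral. Otherwise, separation of convex sets gives $\bar a$ with $\|\bar a\|_1=1$ such that $f=\bar a\cdot(\bar g-\int\bar g\dd\nu)+\eps$ has $f(D)\le0$ for all these $D$. This contradicts richness.

Close $\Psi$ under permutations of the variables. By the VC theorem, there is a finitely supported probability measure $\sigma$ that is within $\eps$ of $\nu$ on all sets obtained from a formula of $\Psi$ by fixing all variables but one. Then $|\sigma^p(\psi)-\nu^p(\psi)|\le p\eps$.

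Choose convex combinations $\pi_1,\dots,\pi_N$ successively by the claim. For $\pi_i$, let $Z$ be the union of the earlier supports, and let $\bar g$ list the functions
\[
x\longmapsto\sigma^{p-j}\{\bar y:\ \psi(a_1,\dots,a_{j-1},x,\bar y)\}\qquad(\psi\in\Psi,\ j\le p,\ a_1,\dots,a_{j-1}\in Z).
\]
Their integrals under $\pi_i$ and $\sigma$ differ by at most $2\eps$. Replacing the factors of $\sigma^p$ one at a time gives
\[
|(\pi_{i_1}\otimes\dots\otimes\pi_{i_p})(\psi)-\nu^p(\psi)|\le3p\eps
\]
for increasing indices, and hence for all distinct indices.

Draw $D_i$ according to the coefficients of $\pi_i$, independently for each $i$. The expectation of $\pi^p(\psi)$ is within $3p\eps+p^2/N$ of $\nu^p(\psi)$. Its variance is at most $p^2/N$, since terms with disjoint sets of indices are independent. Chebyshev's inequality finishes the proof.
\end{proof}

\subsection{Substitution}

Fix $q\ge1$. A \emph{labeled structure} is a finite structure with a map to a fixed finite set of labels. Its \emph{type} is its CMSO theory of rank $q$, with moduli at most $q$. The \emph{type of an element} is the same theory with that element distinguished. There are finitely many types. Let $\mathbf n(D)$ be the vector counting the elements of $D$ of each type.

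Let $D_1,\dots,D_N$ be disjoint subsets of a finite structure $\bF$, with $D_i$ labeled by its $D_i$-classes. We may replace each $D_i$ by a labeled structure $D_i'$ of the same type, letting the labels determine all relations leaving $D'_i$. By Feferman--Vaught, this preserves CMSO sentences of rank $q$. It also preserves formulas of rank $q$ on tuples with at most one entry in each $D_i$, if that entry is replaced by an element of $D_i'$ of the same type.

The next lemma is a form of Parikh's theorem for bounded clique-width; compare \cite{FM}.

\begin{lemma}\label{lem:pump}
Given $k$, $q$ and the set of labels, there is $C_1$ with the following property. For every labeled structure $D$ of width at most $k$ and every integer $t\ge1$, some labeled structure $D'$ of the same type satisfies $\|\mathbf n(D')-t\,\mathbf n(D)\|_1\le C_1t$.
\end{lemma}
\begin{proof}
At a node $v$ of the tree of $D$, label each leaf below $v$ by its given label and by the number of its class at $v$. This builds $D$ from single elements by a fixed finite set of binary operations. Each operation takes a disjoint union, adds relations between the two sides according to labels, and relabels. By Feferman--Vaught, the types of the two arguments determine the type of the result. They also determine, for each argument, a map from types of elements of the argument to types of elements of the result.

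Form a context-free grammar with non-terminals $(\tau,o)$, where $\tau$ is a type of structures and $o$ is a map between types of elements. Include the rule $(\tau,o)\to(\tau',o\circ e')(\tau'',o\circ e'')$ whenever an operation takes $\tau',\tau''$ to $\tau$ with associated maps $e',e''$. If $\tau$ is the type of a single element, include the rule rewriting $(\tau,o)$ as the letter obtained by applying $o$ to the type of that element.

The letter counts of the words derived from $(\tau,\mathrm{id})$ are exactly the vectors $\mathbf n(D')$ for structures $D'$ of type $\tau$ built by the operations. By Parikh's theorem \cite{Parikh}, they form a finite union of sets $\mathbf b+\mathbb N\mathbf p_1+\dots+\mathbb N\mathbf p_m$. If $\mathbf n(D)$ lies in such a set, so does $t\,\mathbf n(D)-(t-1)\mathbf b$. Let $C_1$ be the largest $\|\mathbf b\|_1$.
\end{proof}

\section{Limits of Structures with Bounded Clique-width}

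\subsection{Algebraic Boundary and Index}

Lemma~\ref{lem:pump} enlarges sets of bounded index, whereas the BMTP speaks only of algebraic formulas. To connect them we use a theorem of Eshel and Kaplan \cite{EK}.

\begin{theorem}[Uniform definability of types over finite sets]\label{thm:udtfs}
For every formula $\alpha(x,y)$ and every $d$ there is a formula $\eta(y;\bar z)$ with the following property. In any structure where $\alpha$ has VC-dimension at most $d$, for every element $u$ and every finite set $W$ with $|W|\ge2$, there is $\bar a$ from $W$ such that $\alpha(u,w)\leftrightarrow\eta(w;\bar a)$ for all $w\in W$.
\end{theorem}

\begin{proposition}\label{prop:key}
Let $\bL$ be an infinite structure of width at most $k$, each of whose sentences has a finite model. Let $f$ be definable, let $Z$ be finite, and let $C>0$. Suppose that $f(D)\le C$ for every finite $D\subseteq L\setminus Z$ of index at most $k_3$. Then for every $\eps>0$ there are an algebraic $\phi$ and $C'>0$ such that
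\[
f(Y)\le\eps|Y|+C'|\partial_\phi Y|\qquad\text{for all finite }Y\subseteq L.
\]
\end{proposition}
\begin{proof}
Name the parameters of $f$ and the elements of $Z$, and let $T$ be the resulting complete theory. The hypotheses hold in every model $\bM$ of $T$.

\smallskip\noindent
\emph{Step 1. If $R\subseteq M$ is finite, has index at most $k_3$, and has no element algebraic over $M\setminus R$, then $f(R)\le0$.}

Apply Theorem~\ref{thm:udtfs} to the binary atomic formulas, with $d$ from Lemma~\ref{lem:vc}. Its conclusion for all complements $W$ of sets of size $|R|$ is a sentence. This sentence holds in all sufficiently large finite structures obeying the VC bound, so it belongs to $T$. Thus the relations between each element of $R$ and $M\setminus R$ are given by formulas over a finite tuple $\bar a$ outside $R$. This fact is part of the type of $R$ over $\bar a$.

Take $n$ disjoint copies of $R$ over $\bar a$. Corresponding elements of the copies have the same relations to everything outside their union. So the union has index at most $k_3$, and it avoids $Z$. Hence $nf(R)\le C$ for all $n$, which proves Step~1.

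Fix an integer $s\ge4C/\eps$. By Step~1 and compactness, there is one algebraic formula $\phi_0(x;y_1,\dots,y_m)$ such that, in every model of $T$,
\begin{equation}\label{eq:small}
|R|\le s,\quad R\text{ has index at most }k_3,\quad f(R)>0\qquad\Longrightarrow\qquad\partial_{\phi_0}R\ne\emptyset.
\end{equation}
Put $c_0=m2^mc(\phi_0,\rho^{k_1})$.

\smallskip\noindent
\emph{Step 2. If $A\subseteq M$ is algebraically closed, $P\subseteq M$ has index at most $k_1$, and $Q=P\setminus A$ is finite, then}
\begin{equation}\label{eq:piece}
f(Q)\le C(|Q|/s+c_0).
\end{equation}

Choose a finite set $B\supseteq Q$ containing two kinds of witnesses. For any two elements of $Q$ that are not $Q$-equivalent, $B$ contains an element outside $Q$ distinguishing them. For each $R\subseteq Q$ with $\partial_{\phi_0}R\neq\emptyset$, it contains a tuple witnessing this.

Let $A_0=A\cap B$. In an elementary extension, take infinitely many disjoint copies of $B\setminus A_0$ over $A_0$. Partition the complement of $A_0$ into finitely many sets of index at most $k_2$, by Lemma~\ref{lem:partition}. Infinitely many copies are distributed among these sets in the same way. Their common distribution gives a partition $B_1,\dots,B_l$ of $B\setminus A_0$ with two properties.
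\begin{itemize}
\item[(a)] The elements of $B_i$ have at most $k_2$ patterns of relations to $B\setminus B_i$.
\item[(b)] If $x\in B_i$, the tuple $\bar y$ lies in $B$, and $\phi_0(x;\bar y)$ holds, then $\bar y$ meets $B_i$.
\end{itemize}
Indeed, if (b) failed, the copies of $x$ would give a set of bounded index an infinite $\phi_0$-boundary, contrary to Lemma~\ref{lem:classes}.

Let $Q_i=B_i\cap Q=B_i\cap P$. By the choice of $B$, two elements of $Q_i$ that are not $Q_i$-equivalent are distinguished within $B\setminus Q_i$. This set lies in $(B\setminus B_i)\cup(M\setminus P)$. So by (a), $Q_i$ has index at most $k_2k_1=k_3$. As $Z\subseteq A$, we get $f(Q_i)\le C$.

We claim that $\partial_{\phi_0}Q_i\ne\emptyset$ for at most $c_0$ indices $i$. For each such $i$, pick $x_i\in Q_i$ and $\bar y_i$ in $B\setminus Q_i$ with $\phi_0(x_i;\bar y_i)$. Split $\bar y_i$ into its entries $\bar u_i$ outside $P$ and its entries $\bar v_i$ in $P$. Group the indices by the positions of these entries and by the class of $\bar u_i$, as given by Lemma~\ref{lem:classes} for $M\setminus P$. If $i$ and $j$ are in one group, then $\phi_0(x_i;\bar u_j,\bar v_i)$ holds. Since $\bar v_i$ misses $B_i$, property (b) shows that $\bar u_j$ meets $B_i$. Fixing $j$, we see that a group has at most $m$ members. This proves the claim.

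At most $|Q|/s$ of the sets $Q_i$ have more than $s$ elements. By \eqref{eq:small}, at most $|Q|/s+c_0$ of the numbers $f(Q_i)$ are positive, and \eqref{eq:piece} follows.

\smallskip\noindent
\emph{Step 3. Summing over a partition.}

Fix $K\ge\max(2,24Cc_0/\eps)$. There is an algebraic $\phi$ such that, in every model of $T$, inequality \eqref{eq:piece} holds for $Q=P\cap Y$ whenever $P$ has index at most $k_1$, $Y\ne M$, $|Q|<K$ and $Q\cap\partial_\phi Y=\emptyset$. Otherwise, compactness with predicates for $P$ and $Y$ gives a violation in which no element of $Q$ is algebraic over $M\setminus Y$. Then $Q=P\setminus\acl(M\setminus Y)$, contradicting Step~2.

Let $Y$ be finite. Summing over the partition of Lemma~\ref{lem:partition}(1) gives
\begin{equation}\label{eq:sum}
f(Y)\le\tfrac\eps2|Y|+K\|f\|_\infty|\partial_\phi Y|+Cc_0 .
\end{equation}
The last term is at most $\frac\eps2|Y|$ unless $|Y|<2Cc_0/\eps$. If no element of $Y$ is algebraic over $M\setminus Y$, then any union of disjoint copies of $Y$ has empty $\phi$-boundary. Applying \eqref{eq:sum} to large such unions gives $f(Y)\le\frac\eps2|Y|$. So by compactness we can enlarge $\phi$ so that $\partial_\phi Y\neq\emptyset$ whenever $|Y|<2Cc_0/\eps$ and $f(Y)>\eps|Y|$. Now take $C'=K\|f\|_\infty+Cc_0$.
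\end{proof}

\subsection{The Inverse Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
Let $\bL$ be the $\FO$-limit of structures $\bA_n\in\cC$ of width at most $k$. Then $\bL$ has width at most $k$ and the finite model property in $\cC$, and $|A_n|\to\infty$. Suppose that $f(Y)\le|\partial_\phi Y|$ for all finite $Y$, where $\phi$ has bound $b$. For fixed $K$, let $\theta$ say of the parameters that $\phi$ has bound $b$ and that this inequality holds when $|Y|<K$. If $\theta$ holds in $\bA_n$, Lemmas~\ref{lem:classes} and~\ref{lem:partition} give
\[
f(A_n)\le b\,c(\phi,k_1)\,(6|A_n|/K+1).
\]
By Lemma~\ref{lem:transfer}, $\int f\dd\nu\le7b\,c(\phi,k_1)/K$. Letting $K\to\infty$ proves the BMTP.

Conversely, let $\cC$ be any definable class, and let $\bL$ satisfy the two conditions and have width at most $k$. Such a $k$ exists automatically if $\cC$ has bounded width. It suffices to approximate $\langle\psi,\bL\rangle$ within $\cC$ simultaneously for all $\psi$ in a finite set $\Psi$ of formulas in $p\ge1$ variables. Choose $q$ large enough for $\Psi$ and for the sentence defining $\cC$. Let $C_1$ be given by Lemma~\ref{lem:pump} for $k_3$ labels, and let $0<\eps<1$.

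The finite sets of index at most $k_3$ and size at least $C_1/\eps$ form an $\eps$-rich family. Indeed, if $f$ and $Z$ witnessed the contrary, Proposition~\ref{prop:key} would apply with $C=2C_1/\eps$ and error $\eps/2$. The BMTP for $(f-\eps/2)/C'$ would then give $\int f\dd\nu\le\eps/2$.

Take $D_1,\dots,D_N$ and $\pi$ from Lemma~\ref{lem:select}, with $p^2/N\le\eps$. One sentence of $\bL$ asserts that there are disjoint sets isomorphic to the $D_i$, of index at most $k_3$, with the same truth values of $\Psi$ on their union. So we may regard the $D_i$ as subsets of some $\bF\in\cC$.

For large $t$, replace each $D_i$ by the structure $D_i'$ that Lemma~\ref{lem:pump} gives for the multiplier $\lfloor t/|D_i|\rfloor$. The result $\bF_t$ belongs to $\cC$. To an element of $D_i$ or $D_i'$, attach the pair formed by $i$ and its type. Since $|D_i|\ge C_1/\eps$, the distributions of this pair under $\pi$ and under the uniform measure of $\bF_t$ are at total variation distance at most $\eps+o(1)$. On tuples with distinct indices $i$, these pairs determine the truth of $\psi$, in the same way in $\bF$ and $\bF_t$. Therefore
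\[
|\langle\psi,\bF_t\rangle-\langle\psi,\bL\rangle|\le p\eps+p^2/N+4p\eps+o(1)\le(5p+1)\eps+o(1).\qedhere
\]
\end{proof}

\section{Limits of Structures with Bounded Linear Clique-width}

By compactness, a structure of linear width at most $k$ has a linear order whose initial segments have index at most $k$. We fix such an order, which need not be definable. A \emph{cut} is a partition into an initial segment and its complement. Lemma~\ref{lem:classes} applies to both sides of every cut.

\subsection{Algebraic Closure}

\begin{lemma}\label{lem:tree}
If a finite tree of diameter at most $2r$ has a vertex order in which each cut is crossed by at most $w$ edges, then it has at most $(2r+1)^w$ vertices.
\end{lemma}
\begin{proof}
Delete the edges of the path from the first vertex to the last. At most $2r+1$ trees remain, and each satisfies the hypothesis with $w-1$. Apply induction.
\end{proof}

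\begin{proposition}\label{prop:acl}
In a structure of bounded linear width, $\acl(y_1,\dots,y_m)=\bigcup_i\acl(y_i)$ for all $m\geq1$.
\end{proposition}
\begin{proof}
Suppose not. Pass to a minimal tuple and name all but two of its entries. We get an algebraic formula $\phi$, with bound $b$, and a triple with $\phi(x;y,z)$ and $x\notin\acl(y)\cup\acl(z)$. Let $\mathfrak q$ be its type. Work in an $\omega$-saturated model, ordered as above, and let $c$ be the constant of Lemma~\ref{lem:classes} for $\phi$ and the sides of cuts.

For $(x,y,z)$ realizing $\mathfrak q$, call
\[
S(x,z)=\{x\}\cup\{y':\phi(x;y',z)\}
\]
a \emph{$y$-block} with center $x$. Define $z$-blocks symmetrically. Claims (a)--(c) below hold for them as well.

\smallskip
(a) \emph{Suppose that a family of $y$-blocks has distinct centers, and that no element lies in more than $b+1$ of them. If the family is large enough, it has any prescribed number of members with pairwise disjoint convex hulls.}

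If a cut splits $S(x,z)$, then $\phi(x;y',z)$ holds for some $y'$ on the side opposite to $x$. If $z$ is on the side of $y'$, then $x$ is in the $\phi$-boundary of its own side, which happens for at most $2bc$ members. Otherwise $x$ and $z$ are on one side, and $y'$ lies in every member whose pair is on that side and in the class of $(x,z)$. This happens for at most $2c(b+1)$ members. So each cut splits boundedly many members, and each element lies in boundedly many hulls. Finitely many pairwise intersecting convex sets have a common point, so Ramsey's theorem gives (a).

\smallskip
(b) \emph{There is $n$ such that no $y$-block meets $n$ pairwise disjoint $y$-blocks.}

Otherwise, by saturation, every $y$-block $S$ meets arbitrarily many pairwise disjoint ones. By (a) it meets four with disjoint hulls, and one of the two middle hulls avoids the center of $S$. Iterating, we get blocks $S_i=S(x_i,z_i)$ with nested hulls $J_i$, such that $x_i\notin J_{i+1}$ and $S_i$ has elements on both sides of $J_{i+1}$. The $x_i$ are distinct. Choose $y_i\in S_i$ on the side of $J_{i+1}$ opposite to $x_i$.

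A cut next to $x_N$ separates $x_i$ from $y_i$ for all $0\le i<N$. For all but $2bc$ of these $i$, the element $z_i$ is on the side of $x_i$. The corresponding pairs $(x_i,z_i)$ on a given side lie in distinct classes, because $y_i\notin S_j$ for $j>i$. Thus $N\le2bc+2c$ for all $N$, which is absurd.

\smallskip
(c) \emph{If $z$ occurs as third entry of a realization of $\mathfrak q$, some $y$-block $S(x,z)$ is disjoint from any given finitely many $y$-blocks.}

There are infinitely many choices of $x$, and (a) applies to the blocks $S(x,z)$. So arbitrarily many of them are pairwise disjoint, and (b) gives (c).

\smallskip
Using (c), map the vertices of a deep complete binary tree into the model, starting at the root. Levels alternately play the roles of $y$ and $z$, and each edge extends to a realization $(x,y,z)$ of $\mathfrak q$. Each non-root $y$-vertex lies in the $y$-block of the edge to its parent. We make these blocks pairwise disjoint, and we do the same for $z$-vertices. In particular, each element is the image of at most three vertices.

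By Lemma~\ref{lem:tree}, if the tree is deep enough, some cut is crossed by as many edges as we wish. After discarding edges we may assume that they are disjoint and avoid the root. By symmetry and the pigeonhole principle, we may also assume that their triples $(x_i,y_i,z_i)$ have all pairs $(x_i,z_i)$ on one side and in one class. Then $S(x_1,z_1)$ contains every $y_i$. These lie in pairwise disjoint $y$-blocks, contradicting (b).
\end{proof}

\subsection{From the FMTP to the BMTP}

\begin{lemma}\label{lem:mtp}
Let $\bL$ satisfy the FMTP, and let $\Gamma$ be a definable graph of bounded degree whose parameters are named. Let $h(x,y)\ge0$ be a Borel function of $\tp(x,y)$ that vanishes unless $x$ and $y$ are in one component of $\Gamma$. Then
\[
\int\sum_yh(x,y)\dd\nu(x)=\int\sum_xh(x,y)\dd\nu(y).
\]
\end{lemma}
\begin{proof}
On the compact space of types of pairs at distance at most $r$ in $\Gamma$, the two sides define finite Borel measures $m_1$ and $m_2$. By symmetry it suffices to prove $m_1\le m_2$.

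For a type $\mathfrak q$ in this space, let $a(\mathfrak q)$ be the largest $a$ such that $\exists^{\ge a}y'\,\theta(x,y')$ belongs to $\mathfrak q$ for all $\theta\in\mathfrak q$. Define $b(\mathfrak q)$ symmetrically. Some $\theta\in\mathfrak q$ has all out-degrees at most $a=a(\mathfrak q)$ and all in-degrees at most $b=b(\mathfrak q)$. The types $\mathfrak q'\ni\theta$ with $a(\mathfrak q')\ge a$ and $b(\mathfrak q')\ge b$ form a closed set, and countably many such sets cover the space. By regularity, it suffices to consider a closed subset $E$ of one of them.

Let $A$ and $B$ be the two projections of the set of pairs of $L$ with type in $E$. Then $m_1(E)=a\nu(A)$ and $m_2(E)=b\nu(B)$. Write $E$ as a decreasing intersection of formulas $\theta_n$ implying $\theta$. Let $A_n\supseteq A$ be the set of elements of $\theta_n$-out-degree $a$, and let $B_n$ be the range of $\theta_n$. The FMTP gives $a\nu(A_n)\le b\nu(B_n)$. As degrees are finite, $B_n$ decreases to $B$. Hence $m_1(E)\le m_2(E)$.
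\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
The finite model property is clearly necessary. Necessity of the FMTP follows from Lemma~\ref{lem:transfer}, with $f=a1_A-b1_B$ and with $\theta$ stating the degree conditions. For sufficiency, by Theorem~\ref{thm:width} we need only derive the BMTP.

Suppose that $f(Y)\le|\partial_\phi Y|$ for all finite $Y$, and name all parameters. By Proposition~\ref{prop:acl} and compactness, there is an algebraic $\beta(x;y)$, with some bound $b$, such that $\phi(x;\bar y)$ implies $\bigvee_i\beta(x;y_i)$. Let $U$ be the set of those $x$ for which $\beta(x;y)$ holds for at least $a$ elements $y$. The FMTP gives $\nu(U)\le b/a$.

Let $\Gamma$ have an edge $\{x,y\}$ whenever $x\ne y$, $x\notin U$ and $\beta(x;y)$. Its degrees are at most $d=a+b$. Put $g=f-1_U$. Then $g(Y)$ is at most the number of edges of $\Gamma$ leaving $Y$, for every finite $Y$.

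By Lemma~\ref{lem:classes}, each cut is crossed by boundedly many edges of $\Gamma$. Lemma~\ref{lem:tree}, applied to breadth-first search trees, shows that balls in $\Gamma$ grow polynomially. So for $0<\tau<1$ we may define
\[
h(x,y)=\frac{\tau^{\operatorname{dist}_\Gamma(x,y)}}{\sum_{x'}\tau^{\operatorname{dist}_\Gamma(x',y)}} .
\]
Then $\sum_xh(x,y)=1$, and $h(x,y')\ge\tau^2h(x,y)$ for adjacent $y,y'$. Fix $x$, apply the bound on $g$ to the finite sets $\{y:h(x,y)>s\}$, and integrate over $s>0$. This gives
\[
\sum_yh(x,y)g(y)\le\sum_{\{y,y'\}\in\Gamma}|h(x,y)-h(x,y')|\le d(1-\tau^2)\sum_yh(x,y).
\]
Integrate over $x$ and use Lemma~\ref{lem:mtp} on both sides, treating the positive and negative parts of $g$ separately. We get $\int g\dd\nu\le d(1-\tau^2)$. Letting $\tau\to1$ gives $\int f\dd\nu\le b/a$, and $a$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:depth}]
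Tree-depth at most $h$ is witnessed by a forest order of height at most $h$. SC-depth at most $h$ is witnessed by $h$ nested equivalence relations and $h$ vertex sets, which record the unions and the complementations. By compactness, $\bL$ has such a witness, not necessarily measurable. So $\bL$ is interpreted in a colored forest of bounded height, and a depth-first order shows that it has bounded linear width.

Working upwards from the leaves, keep at each node, and among the roots, only $q$ subtrees of each rank $q$ first-order type. This gives a finite forest with the same rank $q$ theory. Hence $\bL$ has the finite model property in the class of graphs of depth at most $h$. This class is definable: its minimal forbidden induced subgraphs have bounded SC-depth, so there are finitely many by well-quasi-ordering \cite{Ganian}. Apply Theorem~\ref{thm:linear}.
\end{proof}

\section{Local Limits of Planar Graphs}

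\subsection{Preliminary Observations}

Fix an apex graph. Graphs excluding it as a minor contain no $K_{t,t}$, for some fixed $t$. We use four known facts about them, the first three for finite graphs. Here $N(Q)$ is the set of neighbors of $Q$ outside $Q$.
\begin{itemize}
\item[(F1)] Any $\ell$ consecutive layers of a breadth-first search induce a graph of tree-width bounded in terms of $\ell$ \cite{Epp}.
\item[(F2)] For each $\delta>0$ there is $K$ such that the vertex set $V$ splits into a set $S$ and parts $Q$ of size at most $K$, with $N(Q)\subseteq S$ and $|S|+\sum_Q|N(Q)|\le\delta|V|$ \cite{AST,Fred}.
\item[(F3)] For each $r$ there is $k$ as follows. If every vertex is within distance $r$ of a set $W$, then the vertex set has a partition $R_0,\dots,R_m$ with $W\subseteq R_0$ and $\max(m,|R_0|)\le k|W|$, such that $N(R_i)\subseteq R_0$ and $|N(R_i)|\le k$ for $i\ge1$ \cite{Meta,FLST}.
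\item[(F4)] Each formula has bounded VC-dimension in the finite or infinite structures with such Gaifman graphs \cite{AA}.
\end{itemize}

By Gaifman's theorem, each formula is equivalent to a local one modulo any complete theory. So deleting a null Borel union of components from a modeling leaves a modeling with the same local pairings.

\begin{lemma}\label{lem:local}
For every formula $\phi(x;\bar y)$ there is $r$ such that, for all $b$ and $h$, there is $c$ with the following property. Let $\phi$ be algebraic with bound $b$ in a structure with Gaifman graph $G$, and let $Y,H$ be sets with $|H|\le h$. Then all but $c$ elements of $\partial_\phi Y$ are joined in $G-H$ to a vertex outside $Y$ by a path of length at most $r$.
\end{lemma}
\begin{proof}
Name the elements of $H$, and replace the binary relations involving them by unary predicates. This translates $\phi$ without changing its quantifier rank. By the theorems of Gaifman and Feferman--Vaught, there is $r$, depending only on this rank, such that for $x$ at distance more than $r$ from $\bar y$, the truth of $\phi(x;\bar y)$ depends only on $\bar y$ and on one of boundedly many local types of $x$. Each local type accounts for at most $b$ exceptions outside $H$.
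\end{proof}

\subsection{Sufficiency in Theorem~\ref{thm:planar}}

Let $\bL$ have the local finite model property in $\cC$ and satisfy the BMTP. Its finite substructures belong to $\cC$. A \emph{cover} of a set $D$ is a set of vertices meeting every edge that leaves $D$.

\begin{lemma}\label{lem:folner}
For all $\eps,\eta\in(0,1)$ there is $K'$ such that the sets of size $K'$ with a cover of size at most $2\eta K'$ form an $\eps$-rich family.
\end{lemma}
\begin{proof}
Take $K$ from (F2) for $\delta=\eps\eta/4$, and let $K'\ge tK/\eta$ be a multiple of $K!$. Suppose that $f$ and $Z$ violate richness. Name $Z$ and the parameters of $f$, so that the violation is expressed by a sentence.

In any model of the theory, consider non-empty sets $Q,H$ with
\[
|Q|\le K,\qquad|H|\le tK,\qquad|N(Q)\setminus H|\le\eta|Q|,\qquad f(Q)>0 .
\]
Some element of $Q$ is algebraic over $H$. Otherwise, the union of $K'/|Q|$ disjoint copies of $Q$ over $H$ would avoid $Z$, have positive sum, and have a cover of size at most $\eta K'+tK\le2\eta K'$. By compactness, one algebraic formula $\phi$ witnesses this for all such $Q,H$. Add to $\phi$ the disjunct saying that $y_1,\dots,y_t$ are distinct neighbors of $x$. It is algebraic because there is no $K_{t,t}$.

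Apply (F2) to the graph induced on a finite set $Y\subseteq L$. If a part $Q$ misses $\partial_\phi Y$, it has at most $(t-1)K$ neighbors outside $Y$. Let $H$ consist of these and one more element outside $Y$. It follows that $f(Q)\le0$ unless $|N(Q)\cap S|>\eta|Q|$. The parts with this last property, together with $S$, have total size at most $\delta|Y|/\eta$. As $|f|\le2$, we obtain
\[
f(Y)\le\tfrac\eps2|Y|+2K|\partial_\phi Y| .
\]
The BMTP gives $\int f\dd\nu\le\eps/2$, a contradiction.
\end{proof}

Let $\Psi$ be a finite set of $r$-local formulas in $p$ variables, with $r\ge1$. By (F4) and Lemmas~\ref{lem:select} and~\ref{lem:folner}, there is a finite set $Y=D_1\cup\dots\cup D_N$ such that $|u_Y^p(\psi)-\langle\psi,\bL\rangle|\le4p\eps$ for $\psi\in\Psi$. It has a cover $W$ with $|W|\le2\eta|Y|$. These properties are expressed by a local formula about an enumeration of $Y\cup W$. So we may regard $Y$ and $W$ as subsets of some $\bF\in\cC$.

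Delete from $\bF$ all vertices outside $Y$ at distance more than $r$ from $W$. The result is in $\cC$, and the $r$-neighborhood of $Y$ is unchanged. Let $X$ be the set of remaining vertices outside $Y$. Since $W$ is a cover, a shortest path from a vertex of $X$ to $W$ stays in $X\cup W$. So (F3) applies to the graph induced on $X\cup W$.

For $i\ge1$, the set $R_i$ is disjoint from $Y\cup W$ and has no neighbor in $Y\setminus W$. It therefore has index at most $\rho^k$ in the whole structure. As in \cite{Meta}, replace each such $R_i$ by a smallest labeled structure of the same type, with $q$ large enough for $\Psi$ and $\cC$. The replacements have size at most some $C_2$ independent of $\eta$.

The new structure belongs to $\cC$ and has the same truth values of $\Psi$ on $Y$. It has at most $2\eta k(1+C_2)|Y|$ elements outside $Y$. For small $\eta$, its pairings with $\Psi$ are within $5p\eps$ of those of $\bL$. This proves sufficiency.\qed

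\subsection{Necessity in Theorem~\ref{thm:planar}}

Let $\bL$ be an atomless $\FOl$-limit of structures $\bA_n\in\cC$, so that $|A_n|\to\infty$. Let $\bM$ be a non-principal ultraproduct of the $\bA_n$, with its Loeb measures. It has the same local pairings as $\bL$.

In either structure, call a component \emph{heavy} if it has positive measure, and \emph{light} otherwise. For a parameter-free local formula $\theta(x)$, let $U_\theta$ be the union of the light components containing a solution of $\theta$. Delete all null sets $U_\theta$, and call the results $\bL^\circ$ and $\bM^\circ$.

For a local formula $\psi(\bar y)$, let the local formula $\psi_{R,p}(x_1,\dots,x_p)$ say that $\psi$ has a solution within distance $R$ of $\{x_1,\dots,x_p\}$. We claim that $\psi$ is satisfiable in $\bL^\circ$ if and only if some $\psi_{R,p}$ has positive pairing, and likewise in $\bM^\circ$.

The ``if'' part is clear. Conversely, let a solution meet the components $C_1,\dots,C_p$. For light $C_j$, let $\theta_j(x)$ be a local formula, satisfied in $C_j$, which says that near $x$ there is a tuple with the same local type as the part of the solution in $C_j$, up to the radius and rank of $\psi$. With positive probability, $x_j\in C_j$ for all heavy $C_j$ and $x_j\in U_{\theta_j}$ for all light $C_j$. By Fubini's theorem, such points almost surely lie in distinct components. By Feferman--Vaught, $\psi$ then has a solution at finite distance from them. This proves the claim.

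The claim gives the local finite model property of $\bL^\circ$. With Gaifman's theorem, it also shows that $\bL^\circ$ and $\bM^\circ$ are elementarily equivalent, and hence have the same pairings with all formulas.

Now suppose that $f(Y)\le|\partial_\phi Y|$ for all finite $Y\subseteq L^\circ$, where $f$ is given by local formulas. Let $\eps>0$, take $r$ from Lemma~\ref{lem:local}, and let $\ell\ge(2r+2)/\eps$. We use Baker's layering method, in the form (F1). In each component of $\bA_n$, delete the edges between breadth-first layers $i$ and $i+1$, for $i$ in one residue class modulo $\ell$. For a suitable class, the set $X_n$ of vertices within distance $r$ of a deleted edge has size at most $\eps|A_n|$. What remains has width bounded in terms of $\ell$.

By Lemma~\ref{lem:partition}, it splits into at most $6|A_n|/K+1$ parts $Y$ of size less than $K$ and of index at most some $k_1$ independent of $K$. In the remaining graph, each $Y$ has a cover of size at most $tk_1$: take the $Y$-classes with fewer than $t$ elements, and the neighbors outside $Y$ of the other classes.

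Pass to the ultraproduct of these partitions and of the sets $X_n$, and call the latter $X$. As the parts have bounded size, almost every element lies in a part contained in $M^\circ$. Let $\theta$ say of the parameters that $\phi$ has its given bound and that $f(Y)\le|\partial_\phi Y|$ when $|Y|<K$. For parameters satisfying $\theta$ in $\bM^\circ$, Lemma~\ref{lem:local} gives
\[
f(Y)\le|Y\cap X|+c
\]
for every part $Y\subseteq M^\circ$, with $c$ independent of $K$. The integral of $f$ over $\bM^\circ$ is thus at most $\eps+6c/K$.

The proof of Lemma~\ref{lem:transfer} carries this bound to $\bL^\circ$. Indeed, the formulas $\chi_N$ have equal pairings in $\bL^\circ$ and $\bM^\circ$, and the VC theorem applies uniformly in the $\bA_n$ by (F4). Letting $K\to\infty$ and then $\eps\to0$ proves the BMTP for $\bL^\circ$.\qed

\section{The Range of the Inverse Theorems}

Both examples below are disjoint unions of a null countable structure and an atomless graphing. Such a union is again a graphing, hence a modeling \cite[\S3.2.6]{NO}. By Hanf's locality theorem, the union is elementarily equivalent to its countable part if every finite rooted ball of the graphing occurs infinitely often in that part.

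\begin{example}\label{ex:tree}
Take a countable elementary limit of a sequence of growing balls of the $3$-regular tree, and add an atomless graphing whose components are $3$-regular trees. The result has the finite model property in forests.

It satisfies the FMTP. Indeed, if $\beta(x;y)$ is algebraic, Gaifman's theorem and the bound on degrees give $r$ such that, for all but finitely many $x$, the relation $\beta(x;y)$ forces $\operatorname{dist}(x,y)\le r$. So mass transport in the graphing applies.

It does not satisfy the BMTP. Let $\phi$ be adjacency and let $f=(\deg-2)/3$. Acyclicity gives $f(Y)\le|\partial_\phi Y|$ for all finite $Y$, while $\int f\dd\nu=1/3$.
\end{example}

\begin{example}\label{ex:grid}
By Berger's theorem \cite{Berger}, some finite set of Wang tiles can tile the plane, but never periodically. Fix such a tiling. Let $\mathbf G_n$ be its restriction to $\{0,\dots,n\}^2$, with the right and up successor maps $\mathsf r,\mathsf u$. Color $(i,j)$ red if $i>j$, blue if $i<j$, and white if $i=j$.

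Call a vertex \emph{upper} if $\mathsf r^{-1}$ or $\mathsf u$ is undefined at it, and \emph{lower} if $\mathsf r$ or $\mathsf u^{-1}$ is undefined at it. Every $\mathbf G_n$ satisfies a sentence $\theta$ stating the following.
\begin{itemize}
\item The maps $\mathsf r,\mathsf u$ are partial injections. If one of $\mathsf r^{\pm1}$ and one of $\mathsf u^{\pm1}$ are defined at a vertex, both their composites are defined there and agree.
\item Each vertex has one tile and one color, adjacent tiles match, and $\mathsf u\mathsf r$ preserves colors.
\item Vertices that are only upper are blue, those that are only lower are red, and those that are both are white.
\end{itemize}

\emph{Every finite model of $\theta$ has equally many red and blue vertices.} By the first item, a component is a rectangle, a cylinder, or a quotient of $\mathbb Z^2$ by a lattice. The last case would give a periodic tiling. If one of the two maps is nowhere defined, the component is white. Otherwise a cylinder is impossible, since a diagonal joins its blue boundary to its red one. In a rectangle, the diagonal from the white bottom left corner must end in the top right corner. So it is a square, colored like some $\mathbf G_n$.

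The tilings whose finite patterns all occur infinitely often in the red cone $\{i>j\ge0\}$ form a non-empty compact shift-invariant space. It carries an invariant probability measure. Its product with a free action of $\mathbb Z^2$ by rotations of a torus gives an atomless graphing of tiled grids, which we color red. Add a countable elementary limit of a subsequence of $(\mathbf G_n)$, and call the result $\bL$.

Then $\bL$ has the finite model property in planar structures. It is not an $\FO$-limit of any finite structures, since it satisfies $\theta$ and almost all its vertices are red. However, it satisfies the BMTP. Let $Y_x$ be the $K\times K$ square with bottom left corner $x$. If $f(Y)\le|\partial_\phi Y|$ for all finite $Y$, then invariance and Lemma~\ref{lem:local} give
\[
K^2\int f\dd\nu=\int f(Y_x)\dd\nu(x)\le4rK+c
\]
for all $K$, so that $\int f\dd\nu\le0$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
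By the theorems of Robertson and Seymour \cite{RS}, $\cK$ has finitely many excluded minors, so $\cC$ is definable. Moreover, $\cK$ has bounded path-width if it excludes a forest, and bounded tree-width if it excludes a planar graph. The BMTP implies the FMTP, which in an infinite modeling excludes atoms: take $A=\{x\}$, $B=L$ and $\beta=A\times B$. So Theorems~\ref{thm:linear}, \ref{thm:width} and~\ref{thm:planar} give the three implications in the stated ranges.

If $\cK$ contains all planar graphs, Example~\ref{ex:grid} refutes (1) and (2). If $\cK$ contains all forests but excludes a planar graph, Example~\ref{ex:tree} refutes (1), by Theorem~\ref{thm:width}.

Finally, suppose that $\cK$ contains all apex graphs. In Example~\ref{ex:grid}, add a marked null vertex joined to all others by a new relation. The result has the finite model property in $\cC$. It satisfies the BMTP by the same computation, with $H$ consisting of the new vertex. A local formula says that the component of $x$ consists of such a vertex joined to a model of $\theta$. This formula and the formula ``$x$ is red'' both have pairing $1$, while their conjunction has pairing at most $1/2$ in every finite structure. This refutes (3).
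\end{proof}

\section{Concluding Remarks}

By \cite{BNO}, every convergent sequence from a monadically stable class has a modeling limit. So for bounded tree-width, for bounded SC-depth, and for local convergence of planar graphs, our theorems describe all limits. For unstable classes, they describe the limits that are represented by modelings.

\subsection{Selected Problems}

When $\cC$ has unbounded width, Theorem~\ref{thm:width} gives only a sufficient condition. Limits of cubic graphs of growing girth show that the BMTP is then not necessary.

\begin{problem}
Characterize the $\FO$-limits of arbitrary finite structures among all modelings of bounded width.
\end{problem}

Example~\ref{ex:grid} shows that, in the plane, one sentence can restrict the measure in a way that the BMTP does not detect.

\begin{problem}
Which further condition characterizes the $\FO$-limits of planar graphs?
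\end{problem}

\end{document}
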